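# Jónsson cardinals and hereditarily indecomposable Banach spaces of large density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a reflexive Banach space must split into two subspaces of full density. For a wide class of cardinals $\kappa$, including the inaccessible cardinals and the strong limits of countable cofinality, we prove a dichotomy. If $\kappa$ is Jónsson, every weakly compactly generated space of density $\kappa$ splits in this way. If $\kappa$ is not Jónsson, there is a uniformly convex space of density $\kappa$ in which any two subspaces of density $\kappa$ have unit spheres at distance zero. Such a space has no unconditional or subsymmetric basic sequence of length $\kappa$. If $0^\#$ does not exist, it can be built in every density $\kappa\ge\aleph_2$.

## 1. Introduction

Recall that an infinite cardinal $\kappa$ is *Jónsson* when every algebra on $\kappa$ with countably many finitary operations has a proper subalgebra of cardinality $\kappa$. Equivalently, every colouring $c:[\kappa]^{<\omega}\to\kappa$ omits some colour on the finite subsets of some set of cardinality $\kappa$ (see [Ka, §8]). Ramsey cardinals are Jónsson, while $\omega$ and the successors of regular cardinals are not.

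There is a natural counterpart for a Banach space $X$ of density $\kappa$. Call a closed subspace *large* when it has density $\kappa$. We say that $X$ is *$\kappa$-decomposable* when it is the direct sum of two large subspaces. We say that it is *hereditarily $\kappa$-indecomposable* ($\kappa$-HI) when the unit spheres of any two large subspaces are at distance zero.

For $\kappa=\omega$ these are the spaces of W. T. Gowers and B. Maurey [GoMa], and V. Ferenczi [Fe] gave a uniformly convex one. A nonseparable reflexive space has many projections [AmLi], but the classical ones have ranges of smaller density, and it is not clear when they can be combined.

J. Ketonen [Ke] showed that large cardinals force unconditional and subsymmetric sequences in Banach spaces. C. Brech, J. Lopez-Abad and S. Todorcevic [BrLoTo] ask how large a density must be to force such structure, and approach the question through hereditary families of finite sets and interpolation. Their concern is with infinite sequences. Ours is with subspaces and sequences of full size.

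The earlier work closest to ours is on density $\aleph_1$. S. Shelah [Sh] and Shelah and J. Steprāns [ShSt] built spaces on which every operator is a scalar plus an operator with separable range. H. M. Wark gave reflexive [Wa1] and uniformly convex [Wa2] examples. S. A. Argyros, Lopez-Abad and Todorcevic [ArLoTo] gave a reflexive one without unconditional basic sequences (see also [LoTo]).

The ZFC constructions rest on strong colourings of pairs. No such colourings exist on weakly compact cardinals or on strong limits of countable cofinality. The large indecomposable spaces obtained under GCH in [KoShSw] are $C(K)$-spaces, and are not weakly compactly generated (WCG).

We identify the exact obstruction. Call $\kappa$ *$\omega$-inaccessible* when it is uncountable and $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$.

**Theorem A.** *Let $\kappa$ be an $\omega$-inaccessible cardinal whose cofinality is $\omega$ or is $\omega$-inaccessible. The following are equivalent.*

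*(a) $\kappa$ is not Jónsson.*

*(b) Some WCG space of density $\kappa$ is not $\kappa$-decomposable.*

*(c) There is a uniformly convex $\kappa$-HI space of density $\kappa$.*

*If $\operatorname{cf}\kappa>\omega$, they are also equivalent to the following.*

*(d) There is a uniformly convex space $\mathfrak X$ of density $\kappa$ such that every operator from a subspace of $\mathfrak X$ into $\mathfrak X$ is a multiple of the inclusion plus an operator whose range has density less than $\kappa$.*

For example, if $2^{\aleph_0}<\aleph_\omega$, then $\aleph_\omega$ is Jónsson exactly when every reflexive space of density $\aleph_\omega$ is the direct sum of two subspaces of that density. The construction also works without assumptions on cardinal arithmetic.

**Theorem B.** *Let $\kappa\ge\aleph_2$. Suppose that $\kappa\not\to[\kappa]^2_\kappa$, or that $0^\#$ does not exist. Then (c) holds, and so does (d) when $\operatorname{cf}\kappa>\omega$.*

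The first hypothesis holds in ZFC for every regular $\kappa$ with a non-reflecting stationary subset [To], in particular for successors of regular cardinals. Under GCH it holds for all successor cardinals [ErHaMaRa]. So under GCH the equivalence of (a), (b) and (c) holds for every $\kappa\ge\aleph_2$ that is regular or has countable cofinality. We do not know whether it holds for every cardinal.

The space is built from special sequences of flat vectors, an idea of B. Maurey and H. P. Rosenthal [MaRo]. As in [ArLoTo], finite configurations are coded by their order types. The difficulty is that a Jónsson colouring need not have useful homogeneous sets, so two special sequences with the same code need not interfere in a tree-like way. We replace that property by two applications of Pták's lemma [Pt]. The first produces vectors of which every non-negligible part generates the preceding terms of the sequence. The second shows that the remaining interference can be averaged away.

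Section 2 deals with colourings, and Section 3 with special sequences. In Section 4 we define the space by interpolation with $\ell_2(\kappa)$. Section 5 contains the main estimate and the proofs of the theorems.

## 2. Basic definitions

Throughout, $\kappa\ge\aleph_2$. For $x,y\in\ell_2=\ell_2(\kappa)$ and $H\subseteq\kappa$, we write $\langle x,y\rangle=\sum_\alpha x(\alpha)y(\alpha)$, and $Hx$ is the restriction of $x$ to $H$. The space of finitely supported vectors is $c_{00}$. Colourings are defined on nonempty finite sets.

We use the following form of Pták's lemma.

**Lemma 2.1.** *Let $(g_\xi)_\xi$ be continuous real functions on a compact space $K$, and let $\varepsilon>0$. Either some convex combination $g$ of them satisfies $\max g<\varepsilon$, or there is a Radon probability $\mu$ on $K$ with $\int g_\xi\,d\mu\ge\varepsilon$ for all $\xi$.*

*Proof.* If the first alternative fails, separate the convex hull of the $g_\xi$ from the open convex set $\{g:\max g<\varepsilon\}$. This set is downward closed, so the separating functional is positive. Normalize it. $\square$

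### 2.1. Robust colourings

Given $c:[\kappa]^{<\omega}\to\kappa$ and $\gamma<\kappa$, let
$$\mathcal K_\gamma=\{H\subseteq\kappa: c(t)\ne\gamma\text{ for all finite }t\subseteq H\}.$$
This is a hereditary closed subset of $2^\kappa$. For $\alpha<\kappa$, let $E_\alpha$ be the clopen set $\{H:\alpha\in H\}$.

**Definition 2.2.** The colouring $c$ is *robust* when, for every $\gamma<\kappa$, every Radon probability $\mu$ on $\mathcal K_\gamma$ and every $\varepsilon>0$, fewer than $\kappa$ ordinals $\alpha$ satisfy $\mu(E_\alpha)\ge\varepsilon$.

For Dirac measures, this says that $c$ witnesses that $\kappa$ is not Jónsson. To pass to arbitrary measures we need a known fact (see [DzPl]), whose proof we include. A family of events is *centred* when its finite intersections have positive probability.

**Lemma 2.3.** *Let $\kappa$ be as in Theorem A. Every family $(G_\xi)_{\xi<\kappa}$ of events of probability at least $\varepsilon>0$ has a centred subfamily of size $\kappa$.*

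*Proof.* By Maharam's theorem, we may assume that the measure is the Haar measure on some $2^I$, and that $G_\xi$ is a Borel set depending on a countable set $I_\xi$ of coordinates.

Let $\nu\le\kappa$ be regular and $\omega$-inaccessible. There is $A\subseteq\kappa$ of size $\nu$ such that $(I_\xi)_{\xi\in A}$ is a $\Delta$-system with a root $R$. Since $\nu>2^{\aleph_0}$, we may assume that the Borel set
$$D=\{r\in 2^R:\text{the section }(G_\xi)_r\text{ has positive measure}\}$$
does not depend on $\xi\in A$. It has measure at least $\varepsilon$. By Fubini's theorem, $(G_\xi)_{\xi\in A}$ is centred. This settles the regular case.

Suppose that $\theta=\operatorname{cf}\kappa<\kappa$. Choose cardinals $\nu_i$, $i<\theta$, of the form $(\lambda^{\aleph_0})^+$, cofinal in $\kappa$ and with $\nu_i>\theta+\sum_{l<i}\nu_l$. Let $A_i,R_i,D_i$ be as above for $\nu_i$. Discarding fewer than $\nu_i$ elements from each $A_i$, we make all the sets $I_\xi\setminus R_i$ ($\xi\in A_i$, $i<\theta$) disjoint from each other and from $\bigcup_lR_l$.

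There is a cofinal $J\subseteq\theta$ such that $(D_i)_{i\in J}$ is centred. If $\theta>\omega$, this is the regular case. If $\theta=\omega$, take a point of $\limsup_i D_i$ outside every null finite intersection of the $D_i$, and let $J$ index the sets containing it. By Fubini's theorem, $\bigcup_{i\in J}A_i$ is as required. $\square$

**Proposition 2.4.** *There is a robust colouring on $\kappa$ in each of the following cases.*

*(i) $\kappa$ is as in Theorem A and is not Jónsson.*

*(ii) $\kappa\not\to[\kappa]^2_\kappa$.*

*(iii) $0^\#$ does not exist.*

*Proof.* In each case we choose $c$. We then suppose that $\mu$ is a Radon probability on $\mathcal K_\gamma$ with $\mu(E_\alpha)\ge\varepsilon$ for all $\alpha$ in a set $A$ of size $\kappa$, and reach a contradiction.

(i) Let $c$ take every value on every set of size $\kappa$. By Lemma 2.3, there is $A'\subseteq A$ of size $\kappa$ with $(E_\alpha)_{\alpha\in A'}$ centred. Then $c$ omits $\gamma$ on $A'$.

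(ii) Let $c$ take every value on the pairs of every set of size $\kappa$. Infinitely many events of probability at least $\varepsilon$ cannot have null pairwise intersections. So the Erdős–Dushnik–Miller relation $\kappa\to(\kappa,\omega)^2$ gives $A'\subseteq A$ of size $\kappa$ whose events meet pairwise in $\mathcal K_\gamma$. Then $c$ omits $\gamma$ on $[A']^2$.

(iii) List the definable Skolem terms of $L_\kappa$ as $(h_n)_{n\ge1}$, where $h_n$ has $k_n\le n$ variables. For $\alpha_1<\dots<\alpha_n$, let $c(\{\alpha_1,\dots,\alpha_n\})$ be $h_n(\alpha_1,\dots,\alpha_{k_n})$ if this is an ordinal, and $0$ otherwise. If $H\subseteq\kappa$ is unbounded, then $c$ takes on $H$ every ordinal value in the Skolem hull of $H$.

Force with the measure algebra of $\mu$, and let $\dot H$ be the name with $[\![\alpha\in\dot H]\!]=E_\alpha$. It is forced that $c$ omits $\gamma$ on $\dot H$. It is not forced that $|\dot H|<\kappa$. Otherwise, by the countable chain condition, some ground model set $D$ of size less than $\kappa$ would contain $\dot H$ with probability greater than $1-\varepsilon$, and then $A\subseteq D$.

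Hence, in some extension, $L_\kappa$ has an elementary submodel of size $\kappa$ that omits $\gamma$. The inverse of its collapse is a nontrivial elementary embedding of $L_\kappa$ into itself. By Kunen's theorem [Ka, §21], such an embedding implies that $0^\#$ exists. Since set forcing does not add $0^\#$, this is a contradiction. $\square$

### 2.2. The closure operation

From now until the end of Subsection 5.1, we fix a robust colouring $c$. Composing it with a bijection, we regard its colours as the finite subsets of $\kappa$. For $H\subseteq\kappa$, let
$$\Phi(H)=H\cup\bigcup\{c(t):t\subseteq H\text{ finite}\}.$$
The operation $\Phi$ is monotone and sends finite sets to finite sets. We call $M$ *closed* when $\Phi(M)=M$. Every infinite set lies in a least closed set, which has the same cardinality.

**Lemma 2.5.** *Let $(z_\xi)_{\xi\in A}$, with $|A|=\kappa$, be disjointly supported real vectors in the unit ball of $\ell_2$. Let $U\subseteq\kappa$ be finite and $\eta>0$. There are finitely many $a_\xi\ge0$ with $\sum a_\xi^2=1$ such that*
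$$\Big\|H\sum a_\xi z_\xi\Big\|_2<\eta\quad\text{whenever }U\not\subseteq\Phi(H).$$

*Proof.* If $U\not\subseteq\Phi(H)$, then $H\in\mathcal K_U$. Apply Lemma 2.1 to the continuous functions $H\mapsto\|Hz_\xi\|_2^2$ on $\mathcal K_U$, with $\varepsilon=\eta^2$. The first alternative gives the conclusion. In the second, $\sum_\alpha z_\xi(\alpha)^2\mu(E_\alpha)\ge\eta^2$ for every $\xi$. So the support of every $z_\xi$ contains some $\alpha$ with $\mu(E_\alpha)\ge\eta^2$, contradicting robustness. $\square$

## 3. Special sequences

Let $\rho_1=1/4$, $\rho_{j+1}=\rho_j^4$ and $n_j=\rho_j^{-2}$. A *$j$-block* is a nonnegative $z\in c_{00}$ with
$$\|z\|_2\le1,\qquad\|z\|_\infty\le\rho_j,\qquad\|z\|_1\le\rho_j^{-2}.$$
If $z$ is a $j$-block, $z'$ is a $k$-block and $j<k$, then
$$\langle z,z'\rangle\le\rho_j^{-2}\rho_k\le\rho_k^{1/2}.\qquad\text{Moreover, }\ \sum_{j\ne k}\rho_{\max(j,k)}^{1/2}\le1.\tag{1}$$

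Consider finite or infinite sequences $\mathbf s=(j_i,z_i,w_i)_{i\ge1}$ with the following properties:

- $j_1<j_2<\cdots$, and $z_i$ is a $j_i$-block;
- the $w_i$ are disjointly supported vectors with rational coordinates, and $|w_i|\le z_i$.

For such a sequence, put
$$U_0=\emptyset,\qquad U_i=U_{i-1}\cup\Phi(\operatorname{supp}z_i),\qquad\eta_1=\tfrac14,\qquad\eta_{i+1}=\rho_{j_i}^2.$$
Then $\sum_i\eta_i\le1$.

The *type* of the initial segment $\mathbf s|k$ consists of $(j_1,\dots,j_k)$ and the images of $U_1,\dots,U_k,w_1,\dots,w_k$ under the increasing bijection $U_k\to|U_k|$. It determines the types of the shorter initial segments. There are countably many types, including that of the empty sequence. Fix pairwise disjoint infinite sets $\Sigma(\tau)\subseteq\mathbb N$, one for each type $\tau$.

**Definition 3.1.** The sequence $\mathbf s$ is *special* when the following hold for every $i$.

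(S1) $j_i\in\Sigma(\text{type of }\mathbf s|(i-1))$.

(S2) If $H\subseteq\kappa$ and $\|Hz_i\|_2\ge\eta_i$, then $U_{i-1}\subseteq\Phi(H)$.

Fix an infinite special sequence $\mathbf s$. For a finite special sequence $\mathbf s'=(j_i',z_i',w_i')_i$, let $B(\mathbf s')$ be the set of those $i$ such that $\mathbf s|i$ and $\mathbf s'|i$ have the same type and
$$w_i'\ne w_i,\qquad\langle z_i,z_i'\rangle\ge\eta_i.$$
The next lemma is our substitute for tree-like interference.

**Lemma 3.2.** *For every $\varepsilon>0$ there is a finitely supported probability vector $(t_i)_i$ such that $\max_i t_i<\varepsilon$ and $\sum_{i\in B(\mathbf s')}t_i<\varepsilon$ for every finite special sequence $\mathbf s'$.*

*Proof.* We first show that there is no infinite $I\subseteq\mathbb N$ all of whose finite subsets are contained in sets of the form $B(\mathbf s')$. Otherwise, choose $\mathbf s^n$ such that $B(\mathbf s^n)$ contains the first $n$ elements of $I$. We mark the objects associated with $\mathbf s^n$ by a superscript $n$.

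Let $i\in B(\mathbf s^n)$ and $H=\operatorname{supp}z_i\cap\operatorname{supp}z_i^n$. Both $\|Hz_i\|_2$ and $\|Hz_i^n\|_2$ are at least $\eta_i=\eta_i^n$. So (S2) gives
$$U_{i-1}\cup U_{i-1}^n\subseteq\Phi(H)\subseteq U_i\cap U_i^n.\tag{2}$$
In particular, for each $l$, the sets $U_l^n$ lie in one fixed finite set for all large $n$. Passing to a diagonal subsequence, we may assume that for each $l$ they are eventually equal to some set $V_l$. Applying (2) to all $i\in I$, we get
$$\bigcup_lV_l=\bigcup_lU_l=:W.$$

For $l\le m$, equality of types shows that the increasing bijection $U_m\to V_m$ maps $U_l$ onto $V_l$. These bijections therefore cohere, and their union is an increasing bijection of $W$ onto itself. As $W$ is well ordered, it is the identity.

For $i=\min I$ and large $n$, we thus have $U_i^n=U_i$. Equality of types now gives $w_i^n=w_i$, which contradicts $i\in B(\mathbf s^n)$.

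Let $K$ be the closure in $2^{\mathbb N}$ of the family consisting of the singletons and the sets $B(\mathbf s')$. By the above, $K$ consists of finite sets. So the continuous functions $g_i(B)=1_B(i)$ tend to zero pointwise on $K$. Dominated convergence excludes the second alternative of Lemma 2.1, and the first gives $(t_i)_i$. $\square$

## 4. The Banach space $\mathfrak X$

### 4.1. The interpolation

In this section $\ell_2$ and $c_{00}$ have complex scalars. Let
$$p(x)=\sup_{\mathbf s}\sum_i|\langle w_i,x\rangle|,\qquad\|x\|_E=\max\{\|x\|_2,p(x)\},$$
where $\mathbf s$ ranges over the finite special sequences. We have $p(x)\le\|x\|_1$. Let $E$ be the closure of $c_{00}$ in the Banach space $\{x\in\ell_2:p(x)<\infty\}$.

**Definition 4.1.** The space $\mathfrak X$ consists of the real vectors of the complex interpolation space $[\ell_2,E]_{1/2}$. Its norm is denoted by $\|\cdot\|$.

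We recall the facts that we need from [BeLo, Chapter 4]. A function $f$ on the strip $0\le\operatorname{Re}\zeta\le1$ is *admissible* when it is bounded and continuous into $\ell_2$, analytic in the interior, and bounded and continuous into $E$ on the line $\operatorname{Re}\zeta=1$. Put
$$N_0(f)=\sup_{\operatorname{Re}\zeta=0}\|f(\zeta)\|_2,\qquad N_1(f)=\sup_{\operatorname{Re}\zeta=1}\|f(\zeta)\|_E.$$
Then $\|x\|$ is the infimum of $\max\{N_0(f),N_1(f)\}$ over the admissible $f$ with $f(1/2)=x$, and
$$\|f(1/2)\|\le\big(N_0(f)N_1(f)\big)^{1/2}.\tag{3}$$

Moreover $\|x\|_2\le\|x\|$, and $c_{00}$ is dense. Conjugation is an isometry, so the real finitely supported vectors are dense in $\mathfrak X$. Hence $\mathfrak X$ has density $\kappa$.

A theorem of M. Cwikel and S. Reisner [CwRe] says that $[A_0,A_1]_\theta$ is uniformly convex for $0<\theta<1$ whenever one of $A_0,A_1$ is. So $\mathfrak X$ is uniformly convex.

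**Lemma 4.2.** *If $M$ is closed, then $\|Mx\|_E\le3\|x\|_E$ for all $x\in E$.*

*Proof.* Given a finite special sequence, let $k$ be the last index with $\|Mz_k\|_2\ge\eta_k$, or $k=0$ if there is none. For $i<k$, (S2) gives $\operatorname{supp}w_i\subseteq M$, so $\langle w_i,Mx\rangle=\langle w_i,x\rangle$. The index $k$ contributes at most $\|x\|_2$ to $\sum_i|\langle w_i,Mx\rangle|$. Each $i>k$ contributes at most $\eta_i\|x\|_2$. $\square$

### 4.2. Averages

To work in arbitrary subspaces, we must approximate long averages by finitely supported vectors without letting the errors accumulate.

**Lemma 4.3.** *Let $|s|=n_j$. For $\alpha\in s$, let $C_\alpha\subseteq M_\alpha$, where $M_\alpha$ is closed and $C_\alpha\cap M_\beta=\emptyset$ for $\alpha\ne\beta$. If $u_\alpha\in E$ is supported in $C_\alpha$ and $\|u_\alpha\|_E\le1$, then*
$$\Big\|\rho_j\sum_{\alpha\in s}u_\alpha\Big\|_E\le3.$$

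*Proof.* Let $u=\rho_j\sum_\alpha u_\alpha$, so that $\|u\|_2\le1$ and $\|u\|_\infty\le\rho_j$. Fix a finite special sequence. Call $i$ *late* when $i\ge2$ and $j_{i-1}\ge j$. Call a late index $i$ *heavy* when $\|C_\alpha z_i\|_2\ge\eta_i$ for some $\alpha\in s$.

A late index that is not heavy satisfies $|\langle w_i,u\rangle|\le\rho_jn_j\eta_i=\eta_i/\rho_j$. All these indices together contribute at most
$$\rho_j^{-1}\sum_{k\ge j}\rho_k^2\le1$$
to $\sum_i|\langle w_i,u\rangle|$.

Suppose that there is no heavy index. The indices with $j_i<j$ contribute at most $\sum_{k<j}\rho_k^{-2}\rho_j\le1$. There is at most one other index that is not late, and it contributes at most $1$.

Suppose instead that $k$ is the last heavy index, witnessed by $\beta$. By (S2), $U_{k-1}\subseteq\Phi(C_\beta)\subseteq M_\beta$. So $\langle w_i,u\rangle=\rho_j\langle w_i,u_\beta\rangle$ for $i<k$, and these indices contribute at most $\rho_j$. The index $k$ contributes at most $1$. The subsequent indices are late and not heavy.

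In both cases the total is at most $3$. $\square$

**Lemma 4.4.** *Let $(s_\alpha)_{\alpha<\omega_2}$ be pairwise disjoint countable subsets of $\kappa$, let $x_\alpha\in\mathfrak X$ be supported in $s_\alpha$, and let $\delta>0$. There are an uncountable $S\subseteq\omega_2$ and, for $\alpha\in S$, pairwise disjoint sets $C_\alpha\supseteq s_\alpha$ and real vectors $v_\alpha\in c_{00}$ supported in $C_\alpha$, such that $\|x_\alpha-v_\alpha\|_2\le\delta$ and*
$$\Big\|\rho_j\sum_{\alpha\in s}(x_\alpha-v_\alpha)\Big\|\le\delta\qquad\text{for all }j\text{ and all }s\in[S]^{n_j}.$$

*Proof.* Choose real $x_\alpha'\in c_{00}$ and admissible functions $f_\alpha$ with
$$f_\alpha(1/2)=x_\alpha-x_\alpha',\qquad N_0(f_\alpha),\,N_1(f_\alpha)\le\delta/12.$$
The range of $f_\alpha$ is separable in $\ell_2$. So some countable closed set $M_\alpha$ contains $s_\alpha$, the support of $x_\alpha'$, and the supports of all values of $f_\alpha$.

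Let $Q_\alpha$ be the least closed set containing $\bigcup_{\beta<\alpha}M_\beta$. The sets $Q_\alpha$ form a continuous increasing chain of sets of size at most $\aleph_1$. If $\operatorname{cf}\alpha=\omega_1$, then $M_\alpha\cap Q_\alpha\subseteq Q_\beta$ for some $\beta<\alpha$. By Fodor's lemma, one $\beta$ works for all $\alpha$ in a stationary set $S$. Put $M=Q_\beta$. Then $M_\alpha\cap M_{\alpha'}\subseteq M$ for distinct $\alpha,\alpha'\in S$. Removing at most $\aleph_1$ elements from $S$, we also have $s_\alpha\cap M=\emptyset$.

Let
$$C_\alpha=M_\alpha\setminus M,\qquad v_\alpha=x_\alpha'-Mx_\alpha',\qquad g_\alpha=f_\alpha-Mf_\alpha.$$
The function $g_\alpha$ is admissible, its values are supported in $C_\alpha$, and $g_\alpha(1/2)=x_\alpha-v_\alpha$. We have $N_0(g_\alpha)\le\delta/12$, and $N_1(g_\alpha)\le\delta/3$ by Lemma 4.2. In particular $\|x_\alpha-v_\alpha\|_2\le\delta$.

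For $g=\rho_j\sum_{\alpha\in s}g_\alpha$, disjointness of supports gives $N_0(g)\le\delta/12$, and Lemma 4.3 gives $N_1(g)\le\delta$. Hence $\|g(1/2)\|\le\delta$. $\square$

## 5. Large subspaces and decompositions

### 5.1. The main estimate

**Proposition 5.1.** *Let $\delta>0$. Let $x_\xi,y_\xi\in\mathfrak X$, $\xi<\kappa$, be such that the sets $s_\xi=\operatorname{supp}x_\xi\cup\operatorname{supp}y_\xi$ are pairwise disjoint and*
$$\|x_\xi\|_2\le1,\qquad\|y_\xi-rx_\xi\|_2\ge\delta\quad\text{for all }r\in\mathbb R.$$
*Then for every $\varepsilon>0$ there is a finitely supported real family $(a_\xi)_\xi$ with*
$$\Big\|\sum a_\xi x_\xi\Big\|\le\varepsilon,\qquad\Big\|\sum a_\xi y_\xi\Big\|\ge1.$$

*Proof.* We may multiply all the $x_\xi$ by one positive constant and all the $y_\xi$ by another. So we assume that $\|x_\xi\|_2\le1/4$, and that there are real $g_\xi\in\ell_2$, supported in $s_\xi$, with
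$$\|g_\xi\|_2\le\tfrac14,\qquad\langle g_\xi,x_\xi\rangle=0,\qquad\langle g_\xi,y_\xi\rangle\ge2.$$

**Claim.** *Let $U,F\subseteq\kappa$ be finite, let $0<\eta<1$, and let $J\subseteq\mathbb N$ be infinite. There are $j\in J$, a $j$-block $z$, a rational vector $w$, a real vector $v$, and a finitely supported family $(a_\xi)_{\xi\notin F}$ such that:*

*(i) $|w|\le z$, $|v|\le z$, and $\operatorname{supp}w\subseteq\bigcup\{s_\xi:a_\xi\ne0\}$;*

*(ii) if $\|Hz\|_2\ge\eta$, then $U\subseteq\Phi(H)$;*

*(iii) $\|\sum a_\xi x_\xi-v\|\le\eta$ and $|\langle w,v\rangle|\le\eta$;*

*(iv) $\langle w,\sum a_\xi y_\xi\rangle\ge1$.*

*Proof of Claim.* Apply Lemma 2.5 to the vectors $|x_\xi|+|g_\xi|$, with $\eta/2$. Do this $\omega_2$ times in succession, each time on the indices outside $F$ that have not been used. This is possible because at most $\aleph_1$ indices have been used at any stage.

We obtain disjointly supported nonnegative families $a^\alpha$, $\alpha<\omega_2$, with $\sum_\xi(a_\xi^\alpha)^2=1$. Let $\bar x_\alpha,\bar y_\alpha,\bar g_\alpha$ be the corresponding combinations of the $x_\xi,y_\xi,g_\xi$, and let $\bar s_\alpha=\bigcup\{s_\xi:a^\alpha_\xi\neq0\}$. Then
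$$\big\|H(|\bar x_\alpha|+|\bar g_\alpha|)\big\|_2<\eta/2\quad\text{whenever }U\not\subseteq\Phi(H).$$
Also $\langle\bar g_\alpha,\bar x_\alpha\rangle=0$ and $\langle\bar g_\alpha,\bar y_\alpha\rangle\ge2$. Choose rational $w_\alpha\in c_{00}$ with $|w_\alpha|\le|\bar g_\alpha|$, so close to $\bar g_\alpha$ in $\ell_2$ that
$$|\langle w_\alpha,\bar x_\alpha\rangle|\le\eta/2,\qquad\langle w_\alpha,\bar y_\alpha\rangle\ge1.$$

Apply Lemma 4.4 to $\bar s_\alpha$, $\bar x_\alpha$ and $\eta/2$, obtaining $S$, $C_\alpha$ and $v_\alpha$. For $\alpha\in S$, the vector $z_\alpha=|w_\alpha|+|v_\alpha|$ is supported in $C_\alpha$, and
$$z_\alpha\le|\bar x_\alpha|+|\bar g_\alpha|+|\bar x_\alpha-v_\alpha|.$$
Hence $\|z_\alpha\|_2\le1$, and $\|Hz_\alpha\|_2<\eta$ whenever $U\not\subseteq\Phi(H)$. Furthermore, $|\langle w_\alpha,v_\alpha\rangle|\le\eta$.

Since $S$ is uncountable, there is $N$ such that $\|z_\alpha\|_1\le N$ for infinitely many $\alpha\in S$. Choose $j\in J$ with $\rho_j\le1/N$, and a set $s$ of $n_j$ such indices. Put
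$$(z,w,v,a)=\rho_j\sum_{\alpha\in s}(z_\alpha,w_\alpha,v_\alpha,a^\alpha).$$
The sets $C_\alpha$ are disjoint, so $\|z\|_2\le1$ and $\|z\|_\infty\le\rho_j$. Also $\|z\|_1\le N/\rho_j\le\rho_j^{-2}$. Thus $z$ is a $j$-block.

The first inequality in (iii) comes from Lemma 4.4, and (i) is clear. The other assertions follow by averaging over $\alpha\in s$, since $\rho_j^2n_j=1$. $\square$

We now apply the Claim recursively. At step $i$, take $U=U_{i-1}$ and $\eta=\eta_i$, let $F$ be the set of indices $\xi$ already used, and let $J$ consist of the elements of $\Sigma(\text{type of }\mathbf s|(i-1))$ above all earlier $j_l$.

This produces an infinite special sequence $\mathbf s=(j_i,z_i,w_i)_i$, vectors $v_i$, and disjointly supported coefficient families $a^i$. Write
$$x^i=\sum_\xi a_\xi^ix_\xi,\qquad y^i=\sum_\xi a_\xi^iy_\xi.$$
Fix $0<\varepsilon<1$, take $(t_i)_i$ from Lemma 3.2, and put
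$$x=\sum_it_i^{3/4}x^i,\qquad y=\sum_it_i^{3/4}y^i.$$
It suffices to show that $\|y\|\ge1$ and $\|x\|\le4\varepsilon^{1/4}$.

*The lower estimate.* Let $m=\max\{i:t_i>0\}$. The map $u\mapsto(\langle w_i,u\rangle)_{i\le m}$ is a contraction from $\ell_2$ to $\ell_2^m$ and from $E$ to $\ell_1^m$. By interpolation, it is a contraction from $\mathfrak X$ to $\ell_{4/3}^m$. By (i) and (iv), $\langle w_i,y\rangle\ge t_i^{3/4}$. Therefore $\|y\|\ge1$.

*The upper estimate.* Let $u=\sum_{i\le m}b_iv_i$ with complex coefficients. Since $|v_i|\le z_i$, (1) gives
$$\|u\|_2^2\le2\sum_i|b_i|^2.\tag{4}$$
We claim that, for every finite special sequence $\mathbf s'$,
$$\sum_l|\langle w_l',u\rangle|\le3\max_i|b_i|+\sum_{i\in B(\mathbf s')}|b_i|.\tag{5}$$

The left side is at most $\sum_{l,i}|b_i|\,|\langle w_l',v_i\rangle|$. By (1), the pairs with $j_l'\ne j_i$ contribute at most $\max_i|b_i|$.

If $j_l'=j_i$, then (S1) shows that $l=i$ and that $\mathbf s|(i-1)$ and $\mathbf s'|(i-1)$ have the same type. Let $r$ be the largest such index, if there is one. It contributes at most $|b_r|$. For $i<r$, the segments $\mathbf s|i$ and $\mathbf s'|i$ have the same type. If such an $i$ belongs to $B(\mathbf s')$, it contributes at most $|b_i|$. If it does not, then $w_i'=w_i$ or $\langle z_i,z_i'\rangle<\eta_i$, and in either case $|\langle w_i',v_i\rangle|\le\eta_i$. As $\sum_i\eta_i\le1$, this proves (5).

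Consider the admissible function
$$f(\zeta)=\sum_{t_i>0}t_i^{(1+\zeta)/2}v_i.$$
By (4), $N_0(f)\le\sqrt2$. On the line $\operatorname{Re}\zeta=1$ the coefficients have moduli $t_i$. So (4), (5) and the choice of $(t_i)_i$ give
$$N_1(f)\le\max\{\sqrt{2\varepsilon},4\varepsilon\}\le4\sqrt\varepsilon.$$
By (3), $\|\sum_it_i^{3/4}v_i\|\le3\varepsilon^{1/4}$. Finally, (iii) gives
$$\Big\|x-\sum_it_i^{3/4}v_i\Big\|\le\varepsilon^{3/4}\sum_i\eta_i\le\varepsilon^{1/4}.\qquad\square$$

We shall use the following standard fact. If the points of a reflexive space are separated by $\lambda\ge\aleph_0$ functionals, then the space has density at most $\lambda$, because these functionals span a dense subspace of the dual.

**Theorem 5.2.** *The space $\mathfrak X$ is $\kappa$-HI. In particular, it has no unconditional or subsymmetric basic sequence of length $\kappa$. If $\operatorname{cf}\kappa>\omega$, it has the property in Theorem A(d).*

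*Proof.* Let $Y,Z$ be large subspaces. By the fact above, each contains a nonzero vector vanishing on any given set of fewer than $\kappa$ coordinates. So we can choose recursively $y_\xi\in Y$ and $z_\xi\in Z$, $\xi<\kappa$, all disjointly supported and of $\ell_2$-norm $1/2$.

The vectors $y_\xi-z_\xi$ and $y_\xi+z_\xi$ are orthogonal, so Proposition 5.1 applies to them. For every $\varepsilon>0$ it gives $y\in Y$ and $z\in Z$ with
$$\|y-z\|\le\varepsilon,\qquad\|y+z\|\ge1.$$
Hence the unit spheres of $Y$ and $Z$ are at distance zero.

An unconditional sequence of length $\kappa$ would split into two parts spanning large subspaces whose spheres are at positive distance. A subsymmetric basic sequence in a reflexive space is unconditional, because its first $\omega$ terms form a weakly null subsymmetric sequence.

Now suppose that $\operatorname{cf}\kappa>\omega$, and let $T:Y\to\mathfrak X$ be an operator on a closed subspace. For each $n\geq1$, take a maximal family of vectors $x\in Y$ such that
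$$\|x\|_2=1,\qquad\inf_{r\in\mathbb R}\|Tx-rx\|_2\ge1/n,$$
and such that the sets $\operatorname{supp}x\cup\operatorname{supp}Tx$ are pairwise disjoint. Since $T$ is bounded, Proposition 5.1 shows that this family has size less than $\kappa$. The union $D$ of all these supports, over all $n$, also has size less than $\kappa$. Let
$$Y_0=\{x\in Y:Dx=0\text{ and }DTx=0\}.$$

By maximality, $Tx\in\mathbb Rx$ for every $x\in Y_0$. So $T$ is a scalar $\lambda$ on $Y_0$. The points of the reflexive space $Y/Y_0$ are separated by at most $|D|+\aleph_0$ functionals, so its density is less than $\kappa$. The operator $x\mapsto Tx-\lambda x$ factors through it. $\square$

### 5.2. Jónsson cardinals

The converse uses the closing-off argument behind the projections of [AmLi].

**Proposition 5.3.** *If $\kappa$ is Jónsson, every WCG space $X$ of density $\kappa$ is $\kappa$-decomposable.*

*Proof.* A WCG space of density $\kappa$ has a Markushevich basis $(x_\xi,x_\xi^*)_{\xi<\kappa}$ such that $\{\xi:f(x_\xi)\ne0\}$ is countable for every $f\in X^*$ (see [HaMoVaZi]).

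For $q\in\mathbb Q^n$ and $\bar\xi\in\kappa^n$, choose a norm-one functional $f_{q,\bar\xi}$ that norms $\sum_iq_ix_{\xi_i}$. Let $(h_{q,m}(\bar\xi))_{m<\omega}$ enumerate the indices $\xi$ with $f_{q,\bar\xi}(x_\xi)\ne0$. Consider the algebra on $\kappa$ whose operations are the $h_{q,m}$ and the two coordinates of a bijection $\kappa\to\kappa\times\kappa$.

Let $M$ be a proper subalgebra of size $\kappa$. If $\gamma\notin M$, then the $\kappa$ ordinals with first coordinate $\gamma$ lie outside $M$. So $|\kappa\setminus M|=\kappa$.

Let $y$ be a rational combination of $(x_\xi)_{\xi\in M}$, and let $z$ be a combination of $(x_\xi)_{\xi\notin M}$. The functional chosen for $y$ vanishes on $z$, so $\|y\|\le\|y+z\|$. Hence $X$ is the direct sum of the closed spans of these two families. Each summand contains a biorthogonal system of size $\kappa$, so it is large. $\square$

*Proof of Theorems A and B.* Proposition 2.4 and Theorem 5.2 give Theorem B. They also show, in Theorem A, that (a) implies (c), and that (a) implies (d) when $\operatorname{cf}\kappa>\omega$.

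Uniformly convex spaces are WCG. A decomposition into two large subspaces contradicts the $\kappa$-HI property, and its projection contradicts the property in (d). So each of (c) and (d) implies (b). Finally, (b) implies (a) by Proposition 5.3. $\square$

The hypothesis on $\kappa$ in Theorem A is used only to ensure that $\kappa\ge\aleph_2$ and that a Jónsson colouring is robust. We leave two questions open.

**Problem 1.** Does the equivalence of (a), (b) and (c) hold for every $\kappa\ge\aleph_2$? It would suffice to show that every such non-Jónsson cardinal carries a robust colouring.

**Problem 2.** If $\kappa$ is Jónsson, does every reflexive space of density $\kappa$ contain an unconditional basic sequence of length $\kappa$?

## References

[AmLi] D. Amir and J. Lindenstrauss, *The structure of weakly compact sets in Banach spaces*, Ann. of Math. 88 (1968), 35–46.

[ArLoTo] S. A. Argyros, J. Lopez-Abad and S. Todorcevic, *A class of Banach spaces with few non-strictly singular operators*, J. Funct. Anal. 222 (2005), 306–384.

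[BeLo] J. Bergh and J. Löfström, *Interpolation spaces. An introduction*, Springer, 1976.

[BrLoTo] C. Brech, J. Lopez-Abad and S. Todorcevic, *Homogeneous families on trees and subsymmetric basic sequences*, arXiv:1607.06135.

[CwRe] M. Cwikel and S. Reisner, *Interpolation of uniformly convex Banach spaces*, Proc. Amer. Math. Soc. 84 (1982), 555–559.

[DzPl] M. Džamonja and G. Plebanek, *Precalibre pairs of measure algebras*, Topology Appl. 144 (2004), 67–94.

[ErHaMaRa] P. Erdős, A. Hajnal, A. Máté and R. Rado, *Combinatorial set theory: partition relations for cardinals*, North-Holland, 1984.

[Fe] V. Ferenczi, *A uniformly convex hereditarily indecomposable Banach space*, Israel J. Math. 102 (1997), 199–225.

[GoMa] W. T. Gowers and B. Maurey, *The unconditional basic sequence problem*, J. Amer. Math. Soc. 6 (1993), 851–874.

[HaMoVaZi] P. Hájek, V. Montesinos, J. Vanderwerff and V. Zizler, *Biorthogonal systems in Banach spaces*, Springer, 2008.

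[Ka] A. Kanamori, *The higher infinite*, second edition, Springer, 2003.

[Ke] J. Ketonen, *Banach spaces and large cardinals*, Fund. Math. 81 (1974), 291–303.

[KoShSw] P. Koszmider, S. Shelah and M. Świętek, *There is no bound on sizes of indecomposable Banach spaces*, arXiv:1603.01753.

[LoTo] J. Lopez-Abad and S. Todorcevic, *A $c_0$-saturated Banach space with no long unconditional basic sequences*, arXiv:math/0610562.

[MaRo] B. Maurey and H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977), 77–98.

[Pt] V. Pták, *A combinatorial lemma on the existence of convex means and its application to weak compactness*, Proc. Sympos. Pure Math. 7, Amer. Math. Soc., 1963, 437–450.

[Sh] S. Shelah, *A Banach space with few operators*, Israel J. Math. 30 (1978), 181–191.

[ShSt] S. Shelah and J. Steprāns, *A Banach space on which there are few operators*, Proc. Amer. Math. Soc. 104 (1988), 101–105.

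[To] S. Todorcevic, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.

[Wa1] H. M. Wark, *A non-separable reflexive Banach space on which there are few operators*, J. London Math. Soc. 64 (2001), 675–689.

[Wa2] H. M. Wark, *A non-separable uniformly convex Banach space on which there are few operators*, Studia Math. 241 (2018), 241–256.
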